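# Finding a second room partitioning is PPA-complete, even in the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** A room partitioning of a triangulated closed surface is a set of triangles containing every vertex exactly once. Edmonds showed that the number of room partitionings is even. Edmonds and Sanità showed that the algorithm in his proof can need exponentially many steps to get from one of them to another. We determine the complexity of the problem itself: finding a second room partitioning is PPA-complete, for planar triangulations and for the triangulations of every fixed closed surface.

The proof adapts the seeds that Brinkmann and De Pauw introduced to construct uniquely hamiltonian graphs. From a circuit computing an involution we construct a planar triangulation whose room partitionings correspond one-to-one to the fixed points.

## 1. Introduction

A theorem stating that certain objects occur in even number promises a second object to anyone who has a first one, but it need not give a fast way to find it. Many theorems of this kind are collected in [4], and Papadimitriou [14] introduced the class PPA for the corresponding search problems. The first PPA-complete problems had circuits or machines as part of the input, see e.g. [5, 12]. The first one without this feature was consensus halving [10]. A particularly simple parity theorem is due to Edmonds [7]: the vertex set of a triangulated closed surface can be partitioned into faces in an even number of ways. He proved it for the more general *Euler complexes*, by an exchange algorithm that generalizes the Lemke–Howson algorithm for two-person games. In dimension 1 the theorem is about perfect matchings of eulerian graphs, and a second matching can be found in polynomial time, see [15]. In dimension 2, Edmonds and Sanità [8, 9] constructed planar triangulations on which the exchange algorithm takes exponential time. This left open whether another algorithm is polynomial, and whether the problem is PPA-complete. To our knowledge, no hardness result was known for complexes given by a list of their faces. We will prove that the problem is PPA-complete already for planar triangulations.

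Our method comes from the construction of uniquely hamiltonian graphs by Brinkmann and De Pauw [3], which builds on work of Fleischner [11]. They start with a *seed*, a graph that has the desired hamiltonian path but not the desired degrees, and repair the degrees by joining the deficient vertices to one new vertex. A hamiltonian cycle passes this vertex only once, so few unwanted traversals can arise, and their *strong* plugins are those without such traversals. Our seeds are complexes whose deficiency is that some edges lie in only one triangle. We join these edges to new vertices, which are linked so that together they behave like a single vertex. A partition can then use only one of the added triangles on these edges, and we design seeds in which it can do so only at prescribed places.

All graphs are simple. A *triangulation* is a graph with at least four vertices, embedded in a closed surface so that all faces are triangles. It is *planar* if the surface is the sphere. Following [7], we call the faces *rooms*. A *room partitioning* is a set of rooms containing every vertex exactly once. We study the following problem.

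> **ROOMS.** Given a triangulation and a room partitioning, find another room partitioning.

Let $g:\{0,1\}^n\to\{0,1\}^n$ be given by a circuit, and call two distinct nonzero strings $x,y$ *matched* if $g(x)=y$ and $g(y)=x$. Finding an unmatched nonzero string is PPA-complete under polynomial time many-one reductions ([1], see also [13]). The map that exchanges matched strings and fixes all others is an involution. So the following problem is PPA-hard, and this is the only hardness result we use.

> **INVOLUTION.** Given a circuit computing an involution $f$ of $\{0,1\}^n$ with $f(0)=0$, find another fixed point of $f$.

## 2. Membership in PPA

We first recall Edmonds' argument, as it motivates the definitions in the next section.

**Remark 2.1** ([7, 8]). *Every triangulation has an even number of room partitionings, and ROOMS is in PPA.*

*Proof.* Fix a vertex $v$. A *near partitioning* is a partition of the other vertices into rooms and one edge $ab$. Let $abc$ be one of the two rooms containing $ab$. If $c=v$, replacing $ab$ by $abc$ gives a room partitioning. Otherwise $c$ lies in a chosen room $cde$, and replacing $ab,cde$ by $abc,de$ gives another near partitioning.

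These steps are reversible. They define a graph in which near partitionings have degree 2 and room partitionings have degree 1, and neighbours can be computed in polynomial time. ∎

## 3. From seeds to triangulations

A *patch* is a plane graph, not necessarily connected, in which some triangular faces are designated as rooms, so that every edge lies in a room. The other faces are *holes*. An edge lying in only one room is a *boundary edge*.

A *seed* is a patch $S$ whose only hole is the outer face, together with a partition of its vertices into *classes*. Vertices in classes of size at least 2 are called *terminals*. We require:

- **(S1)** There are at least three terminals, and all terminals lie on the outer face.
- **(S2)** For every vertex $x$, every component of $S-x$ contains a terminal.

A *cover* of $S$ consists of a set of rooms and a pair of vertices, the *gap*, which together meet every class exactly once. Here vertices are counted with multiplicity. A cover whose gap is a boundary edge is a *solution*. We call $S$ *strong* if it has no cover whose gap consists of two terminals. For a patch without classes we use the same terms, with every vertex forming its own class.

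Two small patches will be used repeatedly.

- A *diamond* has the rooms $pqs_0$ and $pqs_1$. It will be attached to other rooms only at its *tips* $s_0,s_1$, and $p,q$ will form classes of size 1.
- A *wheel* consists of a 4-cycle and a centre joined to its four vertices. It has four rooms.

The gap of a solution is never an edge of a diamond: if it contained $p$, say, the room covering $q$ would contain $p$ again. So a solution contains exactly one room of each diamond and of each wheel.

We also need the following fact, which follows by removing leaves.

**Remark 3.1.** *Let $x$ be a vertex of a tree. There is exactly one way for each edge to take one of its ends so that every vertex other than $x$ is taken once: each edge takes the end farther from $x$.*

First we remove the classes. As usual in hardness proofs for planar problems, e.g. [6], this is done with wires and crossings.

**Lemma 3.2.** *From a strong seed $S$ one can construct in polynomial time a 2-connected patch $K$ without classes, with the following properties.*

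1. *The solutions of $K$ correspond one-to-one to the solutions of $S$.*
2. *Call two holes adjacent if they lie on opposite sides of a diamond. The resulting graph on the holes is connected.*

*Proof.* Draw a curve from each terminal into the outer face. First lead the curves without crossings to distinct points on a line that has all of $S$ on one side. Then continue them as straight segments to a parallel line, which they reach in reverse order, so that any two of them cross. Beyond the second line, lead the curves of each class to a common new vertex. Further crossings are allowed there. We use a drawing in general position with polynomially many crossings.

Subdivide the curves by new vertices into *segments*, each containing at most one crossing. Do this so that each segment with a crossing is preceded and followed on its curve by a segment without one. Each class $X$ of terminals has now become the set of leaves of a tree $T_X$, whose edges are the segments.

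Replace each segment without a crossing by a diamond whose tips are the ends of the segment. Replace each pair $aa',bb'$ of crossing segments by a wheel with 4-cycle $aba'b'$. The result is $K$.

*Solutions.* In a solution of $K$, the room chosen in a new diamond takes one end of its segment. The room chosen in a wheel takes one end of each of its two segments, and the four rooms give the four possible combinations. A tree has one more vertex than it has edges, so exactly one vertex of each $T_X$ is left for the rooms of $S$ and the gap.

If the gap were a boundary edge of a wheel, we could replace its vertices by terminals of the same trees. This would give a cover of $S$ whose gap consists of two terminals, but $S$ is strong. So the gap is a boundary edge of $S$, and we get a solution of $S$. By Remark 3.1, every solution of $S$ arises in this way exactly once.

*Connectivity.* Let $K_0$ consist of the wheels between the two lines and the diamonds lying between these wheels. It is connected. Every part of a curve between two of these crossings lies on a closed curve formed by three of the curves, so $K_0$ is 2-connected.

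Now delete a vertex $x$ of $K$. We show that all other vertices are still connected to $K_0-x$.

- If $x\in S$, each component of $S-x$ contains a terminal by (S2), and its curve leads to $K_0$.
- If $x\notin S$, we use that by (S2) each component of $S$ has at least two terminals. At most one of their curves is interrupted.
- Each common end of curves lies on at least two curves, of which at most one is interrupted.
- Any other vertex outside $K_0$ can follow a curve in one of its two directions to $K_0$, to a terminal, or to a common end.

So $K$ is 2-connected.

*Holes.* Any two holes can be joined by an arc in the outer face of $S$ that avoids all new vertices and crossings. Whenever it meets a segment with a crossing, we can slide it along the curve, away from the crossing, to the neighbouring segment. The arc then passes from hole to hole only through diamonds. ∎

Joining all boundary edges of $K$ to one new vertex would turn solutions into room partitionings, but the result would not be a surface. We therefore put one vertex into each hole and splice these vertices together.

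**Theorem 3.3.** *From a strong seed $S$ one can construct in polynomial time a planar triangulation $T$ whose room partitionings correspond one-to-one to the solutions of $S$. The correspondence is computable in polynomial time in both directions. The construction also gives a room of $T$ that lies in no room partitioning.*

*Proof.* Let $K$ be as in Lemma 3.2, with $k$ holes. Put a new vertex, a *hub*, into each hole and join it to all vertices of that hole. As $K$ is 2-connected, the holes are bounded by cycles, so we get a planar triangulation.

Choose $k-1$ diamonds that form a spanning tree of the graph on the holes, and contract the edge $pq$ in each of them. The hubs $h,h'$ on the two sides of such a diamond are different, so the tips are the only common neighbours of $p$ and $q$. The result $T$ is therefore again a planar triangulation. The contracted vertex is the centre of a wheel with 4-cycle $s_0hs_1h'$.

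In a room partitioning of $T$, the room at a contracted vertex contains one tip $s_i$ and one hub. These rooms cover $k-1$ hubs. The remaining hub lies in a room with a boundary edge $e$ of $K$. Replace this room by the gap $e$, and replace the room at each contracted vertex by $pqs_i$. This gives a solution of $K$.

Conversely, let a solution of $K$ be given. Its gap is not an edge of a diamond, so it forms a room of $T$ with exactly one hub. By Remark 3.1 there is exactly one way to distribute the other hubs among the contracted vertices. So the correspondence is one-to-one.

Finally, we saw that a boundary edge of a wheel of $K$ is never the gap of a solution. The room formed by such an edge and its hub lies in no room partitioning. ∎

## 4. From machines to seeds

The seeds we need will be built from diamonds, fans, and copies of the following patch.

The *nonagon* has a boundary cycle $r_0r_1\dots r_8$ and three pairwise adjacent inner vertices $\alpha,\beta,\gamma$. The vertex $\alpha$ is joined to $r_0,r_1,r_2,r_3$, the vertex $\beta$ to $r_3,r_4,r_5,r_6$, and $\gamma$ to $r_6,r_7,r_8,r_0$. All 13 bounded faces are rooms.

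There are three ways to cover $\alpha,\beta,\gamma$ by disjoint rooms.

- We use the room $\alpha\beta\gamma$ and no boundary vertex. Then we call the nonagon *empty*.
- We use three rooms and six boundary vertices.
- We use one of $\beta\gamma r_6$, $\alpha\beta r_3$, $\gamma\alpha r_0$, and one of the three rooms formed by the remaining inner vertex and a boundary edge.

We number the nine possibilities of the last kind by *values* in $\mathbb Z_9$. The second row of the table gives the indices of the boundary vertices used. The third row gives the two of them that are also used for the value $i+1$. We call these the *pins* of $\{i,i+1\}$.

| value $i$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|---|---|
| used | 0,1,6 | 1,2,6 | 2,3,6 | 3,6,7 | 3,7,8 | 0,3,8 | 0,3,4 | 0,4,5 | 0,5,6 |
| pins | 1,6 | 2,6 | 3,6 | 3,7 | 3,8 | 0,3 | 0,4 | 0,5 | 0,6 |

We divide the boundary vertices into the *groups* $\{r_0,r_2,r_7\}$, $\{r_1,r_3,r_5\}$ and $\{r_4,r_6,r_8\}$. The next remark can be read off the table.

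**Remark 4.1.**

1. *Each value uses exactly one vertex of each group.*
2. *Both pins of $\{i,i+1\}$ are used if and only if the value is $i$ or $i+1$.*
3. *The two pins of $\{i,i+1\}$ are not adjacent.*

We now define the machines that our seeds will represent. A machine has *cells* of two kinds.

- A *binary cell* has a value in $\{0,1\}$, two *signals* $s_0,s_1$, and one *port*, to which both signals belong. The signal $s_i$ is *on* if the value is $i$.
- A *cyclic cell* has a value in $\mathbb Z_9$, nine signals $r_0,\dots,r_8$, and one port for each group, to which the signals of that group belong. A signal is on if it is used for the value.

A *state* assigns a value to every cell.

A *program* is a branching program on the signals. That is, it is an acyclic digraph in which each *node* queries a signal and has two outgoing arcs, arc 0 for the answer *off* and arc 1 for the answer *on*. Each arc ends in a node, a port, or a *stop*. There is also a start arc, ending in a node or a port, and every node has an incoming arc. A *route* is a directed path from the start arc to a port or a stop. The *run* on a state is the route on which all answers are correct.

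A machine has the following programs.

- Each binary cell $Z$ has a *guard* for each of its two values. A guard does not query $Z$, has at least one arc to the port of $Z$, and has no arc to another port. It *succeeds* if its run ends in the port.
- There are two *control programs* $Q_1,Q_2$, which may have arcs to all ports.

Some stops of $Q_1$ are *accepting*, and all other stops are *rejecting*. The *current guard* of a binary cell is the guard of its value. A state is *valid* if all current guards succeed. It is *accepted* if it is valid and the run of $Q_1$ ends in an accepting stop.

A control program that reaches a port should be thought of as changing the value of that cell. The second condition below says that no program in use reads what is being changed. We call a machine *sound* if the following hold.

**(M1)** On a valid state, no control program ends in a rejecting stop.

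**(M2)** Let values be given to all cells except one cell $Z$. Take a route of a control program that ends in a port $\pi$ of $Z$. For each binary cell other than $Z$, take a route of its current guard that ends in the port. Suppose that all these routes answer correctly on the cells other than $Z$. Then:

- If $Z$ is binary, none of the routes queries $Z$, and both guards of $Z$ succeed.
- If $Z$ is cyclic, the signals of $Z$ queried on the routes are exactly the two pins of some pair $\{i,i+1\}$. Neither belongs to $\pi$, and both are answered *on*.

**Lemma 4.2.** *From a sound machine one can construct in polynomial time a strong seed whose solutions correspond one-to-one to the accepted states. The correspondence is computable in polynomial time in both directions.*

*Proof.* **The seed.** Take a diamond for each binary cell and a nonagon for each cyclic cell, so that every signal is a vertex. Take one more diamond, the *control diamond*.

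For each node of each program take a *fan*. It consists of a centre $z$ joined to all vertices of a path $d_0\,a\,b\,c\,d_1$, and has the rooms
$$zd_0a,\qquad zab,\qquad zbc,\qquad zcd_1 .$$
If arc $i$ of the node ends in a stop, we delete $d_i$ and its room.

For each signal, arrange the fans of the nodes querying it in a *chain*. Identify the signal with the vertex $a$ of the first fan, and identify $c$ of each fan with $a$ of the next. The *end* of the chain is the vertex $c$ of the last fan, or the signal itself if it is never queried. The discs are glued in a tree-like way, so we can draw them with the outer face as the only hole.Each arc of a program that does not end in a stop is represented by a vertex:

- arc $i$ of a node, by the vertex $d_i$ of its fan;
- the start arc of the guard for value $i$, by the end of the chain of $s_i$;
- the start arcs of $Q_1$ and $Q_2$, by the two tips of the control diamond.

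Each node gives a class, consisting of its vertex $b$ and the representatives of its incoming arcs. Each port gives a class, consisting of the representatives of its incoming arcs and, for a cyclic cell, the ends of the three chains of its group. All other vertices form classes of size 1. These are the vertices $a$ and the *core vertices*, by which we mean all vertices $p,q,z,\alpha,\beta,\gamma$.

All vertices $b$, all ends of chains, and the tips of the control diamond are terminals. This gives (S1) and (S2).

**Covers as systems of paths.** Consider a cover whose gap is a boundary edge or consists of two terminals. It contains exactly one room of each diamond.

The centre $z$ of a fan lies in exactly one chosen room or in the gap. We say that the fan *takes* the other vertices of this room or gap. If $z$ lies in a room, the fan takes one of $a,c$ and one of $b,d_0,d_1$, where $d_0$ goes only with $a$ and $d_1$ only with $c$. If $z$ lies in the gap, there are two possibilities.

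- The gap is $zd_0$ or $zd_1$. Then we call the class of $a$ *blocked*.
- The gap is $za$ and arc 0 ends in a stop, or it is $zc$ and arc 1 ends in a stop. Then we call the class of $b$ *blocked*.

Define a digraph on the classes of the non-core vertices. If a fan takes $c$, draw an arc from the class of its vertex $a$ to that of $c$. If it takes $d_i$, draw an arc from the class of its vertex $b$ to that of $d_i$. This digraph is acyclic. Call a class a *source* if it is met by a chosen room of a diamond or nonagon, or by a gap that contains no core vertex.

Every class in the digraph other than a port contains the vertex $a$ or $b$ of exactly one fan. There are two possibilities for such a class.

- That fan takes this vertex. Then the class is isolated and is not a source.
- It does not. Then the class is either a source or has exactly one incoming arc, and it is either blocked or has exactly one outgoing arc.

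A port is either a source or has exactly one incoming arc. So we get disjoint directed paths, possibly of length 0, containing all arcs. One path starts at each source, and one ends at each port and at the blocked class, if there is one.

A path starting at a signal follows its chain and then, for a binary cell, the corresponding guard. It can only end in the port to which the signal belongs or in the blocked class. In particular a nonagon cannot give six sources, so each nonagon is empty or has a value. The room chosen in the diamond of a binary cell gives that cell a value.

By Remark 4.1(1), a cell with a value gives exactly one source for each of its ports. The control diamond gives one more source, and we call the path starting there the *control path*. Let $k$ be the number of empty nonagons. Comparing the numbers of starts and ends of paths, we get:

- If the gap contains a core vertex, there is a blocked class, and $1-3k=1$. So $k=0$.
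- Otherwise the gap gives two sources and no class is blocked, and $3-3k=0$. So $k=1$.

Call a cell *complete* if it has a value and its own paths end in all of its ports. The paths then run through exactly the chains of those of its signals that are on. So a fan querying a complete cell takes $c$ if the signal is on and $a$ if it is off. Hence every path passing through such a node follows the correct answer. For a complete binary cell, its path also gives a route of its current guard that ends in the port.

*Case 1: $k=0$ and the control path ends in the blocked class.* All cells are complete, so their values form a valid state. The control path follows the run of a control program. The gap is $za$ or $zc$ in its last fan, so this run ends in a stop. By (M1) the state is accepted.

Conversely, an accepted state determines exactly one solution of this kind. The values determine the rooms in the cells. The runs of $Q_1$ and of the current guards determine the other rooms and the gap.

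*Case 2: $k=0$ and the control path ends in a port $\pi$ of a cell $Z$.* The path from the signal of $Z$ that is on and belongs to $\pi$ must end in the blocked class. So all other cells are complete, and (M2) applies.

Suppose that the blocked class is a vertex $a$ on the chain of this signal. Then its fan takes $d_0$ or $d_1$, so some path passes through its node. The guards of $Z$ do not query $Z$, so this node lies on one of the routes in (M2). But these routes do not query any signal belonging to $\pi$.

So the blocked class is that of a node. Then $Z$ is binary and the run of one of its guards ends in a stop, which also contradicts (M2).

*Case 3: $k=1$.* Let $Z$ be the cell with the empty nonagon. No class is blocked, so all other cells are complete and the control path ends in a port of $Z$. By (M2), the chains of two pins of $Z$ each contain a fan that takes $d_1$, and therefore also $c$.

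The nonagon gives no source, so the paths through the vertices $a$ of these two fans start at the gap. Hence the gap consists of a vertex $a$ from each of the two chains. These vertices are not terminals, so the gap must be an edge. The only edges between two different chains are boundary edges of the nonagon. So the two pins are adjacent, contradicting Remark 4.1(3).

Only Case 1 occurs. In that case the gap contains a core vertex, so the seed is strong. ∎

## 5. Machines for involutions

Let $f$ be an involution of $\{0,1\}^n$, given by a circuit whose gates have at most two inputs. We will transform $x$ in small reversible steps into a representation in which $f$ changes at most one bit. The method of computing all intermediate results and then erasing them is due to Bennett [2].

Order the strings lexicographically. Let $u=\min\{x,f(x)\}$, and let $t$ be the truth value of $x>f(x)$. Take a circuit $C$ computing $u$ and $t$ from $x$, whose outputs are distinct gates that feed no gate of $C$. Attach to the outputs $u$ a circuit $C'$ computing $y=f(u)$ and the truth values $\mathit{lt}$ of $u<y$ and $\mathit{eq}$ of $u=y$.

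As $f$ is an involution, $x\mapsto(u,t)$ is a bijection onto the pairs satisfying
$$\mathit{lt}\ \vee\ (\mathit{eq}\wedge\neg t). \tag{1}$$
Its inverse is given by
$$x_i=y_i \text{ if } t \text{ is true},\qquad x_i=u_i \text{ otherwise}. \tag{2}$$

We call the inputs $x_i$ and the gates of $C$ and $C'$ *wires*. Each wire $w$ is a boolean function $w(x)$. Starting with the set of inputs, we change a set of wires one wire at a time:

1. Add the gates of $C$ and then those of $C'$, in topological order.
2. Remove the gates of $C$ that are not outputs, in reverse order, and then remove the inputs.

Each wire added or removed is a function of at most three wires of the smaller set, by its gate equation or by (2).

For each set $A$ that occurs, the vector $(w(x))_{w\in A}$ determines $x$. The possible vectors are described by polynomially many conditions on at most four wires each. In stage 1 these are the equations of the gates in $A$. In stage 2 they are the gate equations of $C'$, condition (1), condition (2) for the inputs in $A$, and the equations of the non-output gates of $C$ in $A$.

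Each wire gets a cyclic cell, called a *data cell*. A wire is stored at *level* $\ell\in\{0,\dots,4\}$ by giving its cell the value $\ell$ if the wire is false and $-\ell$ if it is true. Wires in $A$ have level 4 and all others have level 0. Note that the two values $4$ and $-4=5$ of level 4 are consecutive in $\mathbb Z_9$.

We split each addition or removal of a wire into four steps that change its level by 1. This gives a sequence $\ell_1,\dots,\ell_L$ of level functions, in which $\ell_j$ and $\ell_{j+1}$ differ only at one wire $w_j$. These functions are pairwise different. Indeed, the sum of the levels first increases and then decreases, and the last gate of $C'$ has level 4 exactly from the maximum on.

Let $D_j$ be the set of assignments to the data cells that store $(w(x))_w$ at the levels $\ell_j$, for some $x$. The sets $D_j$ are pairwise disjoint. Put
$$E_0=D_1,\qquad E_j=D_j\cup D_{j+1}\quad(1\le j<L),\qquad E_L=D_L .$$

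**Remark 5.1.** *Membership in $E_j$ can be tested by a program of polynomial size of the following form.*

- *For $1\le j<L$, it checks the data cells other than $w_j$. From at most three of them it computes the two consecutive values allowed for $w_j$. Then it checks that the pins of this pair are on.*
- *For $j=0$, it checks the data cells other than $x_1$, and then the pins of $\{4,5\}$ in $x_1$.*
- *For $j=L$, it checks the data cells other than $t$. If $\mathit{eq}$ is false, it checks the pins of $\{4,5\}$ in $t$. Otherwise it checks that $t$ has the value 4.*

*Proof.* A condition on at most four cells can be tested with a bounded number of nodes, and such tests can be concatenated. For the other cells we check the levels and the conditions listed above, using those of the smaller set of wires if $1\le j<L$. For $j=L$ we check $\mathit{lt}\vee\mathit{eq}$ in place of (1). The statement now follows from Remark 4.1(2). ∎

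**Lemma 5.2.** *From a circuit computing an involution $f$ one can construct in polynomial time a sound machine whose accepted states correspond one-to-one to the fixed points of $f$. The correspondence is computable in polynomial time in both directions.*

*Proof.* Besides the data cells we use binary cells $F_0,\dots,F_L$, the *flags*, and $U_1,\dots,U_L$, the *counters*. We write $U_0=1$ and $U_{L+1}=0$ for two constants.

The guards of the counters go to the port without any query. The guards of $F_j$ are as follows.

- The guard for $F_j=0$ checks that $U_j=U_{j+1}$.
- The guard for $F_j=1$ checks that $U_i=1$ for $i<j$, that $U_i=0$ for $i>j+1$, and, as in Remark 5.1, that the data lie in $E_j$.

The program $Q_1$ reads all flags. If exactly $F_{j-1}$ and $F_j$ have value 1, it goes to the port of $U_j$. If exactly one flag $F_j$ has value 1, it proceeds as follows.

- For $1\le j<L$, it computes the pair of values for $w_j$ as in Remark 5.1. It goes to the port of $w_j$ to which neither pin of this pair belongs.
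- For $j=0$, it does the same for the cell $x_1$ and the pair $\{4,5\}$.
- For $j=L$, it reads $\mathit{eq}$ and accepts if $\mathit{eq}$ is true. Otherwise it does the same for the cell $t$ and the pair $\{4,5\}$.

The program $Q_2$ reads all counters. If $U_0=\dots=U_j=1$ and $U_{j+1}=\dots=U_{L+1}=0$, we say that the counters *show* $j$. In that case $Q_2$ proceeds as follows.

- For $1\le j<L$, it reads $w_j$. It goes to the port of $F_{j-1}$ if the level is $\ell_j(w_j)$, and to the port of $F_{j+1}$ if the level is $\ell_{j+1}(w_j)$.
- For $j=0$ it goes to the port of $F_1$, and for $j=L$ to the port of $F_{L-1}$.

In all other situations the programs reject. All programs have polynomial size.

*Condition (M1).* Consider a valid state. As $U_0\ne U_{L+1}$, the number of indices $j$ with $U_j\ne U_{j+1}$ is odd. For the smallest such $j$ we have $F_j=1$, and its guard excludes such indices from $j+2$ on. So there is only one, and the counters show $j$.

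By their guards, the only other flags that can have value 1 are $F_{j-1}$ and $F_{j+1}$. They cannot both have value 1, as $E_{j-1}\cap E_{j+1}=\emptyset$. Furthermore the data lie in $E_j$. So neither control program rejects.

*Condition (M2) for a counter $Z=U_j$.* The control route belongs to $Q_1$, which queries no counter, and exactly $F_{j-1}$ and $F_j$ have value 1. Their current guards do not query $U_j$. The current guard of any other flag $F_i$ queries only $U_i$ and $U_{i+1}$, which are different from $U_j$. Both guards of $U_j$ always succeed.

*Condition (M2) for a flag $Z$.* The control route belongs to $Q_2$. Neither $Q_2$ nor any guard queries a flag. The counters show some $j$, and $Z$ is $F_{j-1}$ or $F_{j+1}$. As the current guard of $F_j$ succeeds, $F_j=1$ and the data lie in $E_j$.

If $Z=F_{j-1}$, the data lie in $D_j\subseteq E_{j-1}$, and $U_{j-1}=U_j=1$. If $Z=F_{j+1}$, the data lie in $D_{j+1}\subseteq E_{j+1}$, and $U_{j+1}=U_{j+2}=0$. The remaining conditions on the counters hold because they show $j$. So both guards of $Z$ succeed.

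*Condition (M2) for a data cell $Z$.* The control route belongs to $Q_1$ and does not query $Z$, and exactly one flag $F_j$ has value 1. Its guard is the only current guard that reads data cells. It determines the same pair of values for $Z$ as $Q_1$, from the same cells. It queries $Z$ only at the pins of this pair, and it reaches its port only if both answers are *on*. By the definition of $Q_1$, neither pin belongs to the port reached by the control route.

*Accepted states.* In an accepted state $F_L$ is the only flag with value 1, the counters show $L$, and the data are the element of $D_L$ belonging to a unique $x$. Here $\mathit{eq}$ is true, that is, $f(x)=x$. Conversely, for each fixed point $x$ this state is valid and accepted. ∎

Combining Lemma 5.2, Lemma 4.2 and Theorem 3.3, we get the main result.

**Theorem 5.3.**

1. *From a circuit computing an involution $f$ of $\{0,1\}^n$ one can construct in polynomial time a planar triangulation whose room partitionings correspond one-to-one to the fixed points of $f$. The correspondence is computable in polynomial time in both directions.*
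2. *ROOMS is PPA-complete, even for planar triangulations.*

*Proof.* The first part is the composition of the three constructions. Apply it to an instance of INVOLUTION and compute the room partitioning belonging to the fixed point $0$. Any other room partitioning gives another fixed point. So the problem is PPA-hard, and it is in PPA by Remark 2.1. ∎

One more splicing operation extends this to all surfaces.

**Corollary 5.4.** *For every closed surface $\Sigma$, orientable or not, ROOMS is PPA-complete for the triangulations of $\Sigma$.*

*Proof.* Let $T$ be the triangulation of Theorem 5.3. By Theorem 3.3 it has a room $abc$ that lies in no room partitioning. Take a fixed triangulation $R$ of $\Sigma$ with $k+3$ vertices and call one of its rooms $abc$ as well.

Choose a spanning forest of $R$ consisting of three trees rooted at $a$, $b$ and $c$. Each of its $k$ edges lies in two rooms, neither of which is $abc$, and each room contains at most two of its edges. By Hall's theorem we can assign distinct rooms $xyz$ to the forest edges $xy$.

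In each assigned room insert adjacent vertices $p,q$, and join $p$ to $x,y,z$ and $q$ to $x,y$. Then remove the room $abc$ from both triangulations and glue them along its boundary. The result is a triangulation of $\Sigma$.

Every room partitioning contains $pqx$ or $pqy$. Otherwise it would contain $qxy$ and one of $pxz$, $pyz$, and these intersect.

We have added $3k$ vertices to $T$, so the chosen rooms in the new part contain either all or none of $a,b,c$. In the first case $T$ would have a room partitioning containing $abc$, which is excluded. In the second case the $k$ pairs $p,q$ take the $k$ vertices of $R-\{a,b,c\}$, and by Remark 3.1 they can do so in exactly one way. So the room partitionings correspond one-to-one to those of $T$. ∎

## 6. Final remarks

Triangulations are Euler complexes of dimension 2. So Edmonds' problem for Euler complexes given by a list of their rooms is PPA-complete as well, and it is so in the first dimension not covered by matching algorithms.

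In the completeness proofs of [5, 12], the difference between PPA and its directed version PPAD comes from a non-orientable space. Our triangulations lie on the sphere, and this role is played by the nonagon: its nine values form an odd cycle, and in going once around this cycle its two chosen rooms change places.

The hubs in our construction can have large degree, and the inner vertices of a nonagon are not the only obstacle to further restrictions. We have not determined the complexity of ROOMS for planar triangulations of bounded degree or for 3-colourable ones.

No computer was used for the proofs. The only finite check is the table in Section 4.
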